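\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\p}{\partial}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}
\begin{document}
\title[Infinitely generated fundamental groups]{Stein manifolds with the
density property and infinitely generated fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every subgroup of $\Q$ is the fundamental group of a Stein surface which has
the density property and is covered by $\C^2$. If the group is not cyclic,
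this surface has no shears and no overshears. More generally, we realize by
Stein manifolds with the density property all Eilenberg--MacLane spaces of
locally nilpotent groups which have the homotopy type of a manifold.
\end{abstract}
\maketitle

\section{Introduction}

The density property was introduced by Varolin \cite{V} in order to carry the
theory of Anders\'en and Lempert \cite{AL} from $\C^n$ to other manifolds.
Throughout, vector fields are holomorphic, and ``complete'' means complete in
complex time.

\begin{definition}
A complex manifold has the {\em density property} if the Lie algebra generated
by its complete vector fields is dense in the space of all vector fields.
\end{definition}

A Stein manifold with the density property is elliptic in the sense of Gromov,
hence Oka. Gromov \cite{G} asked which homotopy types occur for such flexible
manifolds. Guo, Kusakabe and Wang \cite{GKW} recently showed that every
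countable finite-dimensional CW complex is homotopy equivalent to an Oka
manifold. They ask whether this manifold can be chosen Stein
\cite[Problem~6.10]{GKW}, and they observe that this is equivalent to a
question of Ritter \cite{R} on acyclic embeddings.

We do not settle this problem for arbitrary complexes. We answer it
affirmatively for Eilenberg--MacLane spaces of locally nilpotent groups. For
aspherical spaces with infinitely generated abelian fundamental group we do so
in the least possible dimension.

\begin{theorem}\label{main}
Let $G$ be a torsion-free abelian group of finite rank $r\ge1$. Then there is
a Stein manifold $X_G$ with the density property such that $\pi_1(X_G)\simeq
G$ and the universal covering of $X_G$ is $\C^{r+1}$.

If $G$ is not finitely generated, no Stein manifold of dimension less than
$r+1$ is homotopy equivalent to $X_G$.
\end{theorem}

Given a complete vector field $V$, the fields $hV$ with $Vh=0$ (resp.\
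$V(Vh)=0$) are again complete. They are called {\em shears} (resp.\ {\em
overshears}). Every proof of the density property known to us is based on
them. Nevertheless they turn out to be unnecessary.

\begin{theorem}\label{noshear}
Let $G$ be a non-cyclic subgroup of $\Q$ and let $V\ne0$ be a complete vector
field on the surface $X_G$. Then every $h\in\O(X_G)$ with $V(Vh)=0$ is
constant.
\end{theorem}

\begin{theorem}\label{EM}
Let $n\ge1$ and let $G$ be a locally nilpotent group (abelian if $n\ge2$).
Then $K(G,n)$ is homotopy equivalent to a Stein manifold with the density
property if and only if it is homotopy equivalent to a countable
finite-dimensional CW complex.
\end{theorem}

\section{Comparison with earlier constructions}

\begin{enumerate}
\item
The standard examples of manifolds with the density property include products
of Stein Lie groups with $\C$ \cite{V}, semisimple homogeneous spaces
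\cite{TV}, the hypersurfaces $uv=f(x)$ \cite{KK} and many Gizatullin surfaces
\cite{A}. Their fundamental groups are finitely generated. We know of no
earlier Stein Oka manifold for which this fails. By theorem~\ref{main} there
is a continuum of homotopy types of Stein surfaces with the density property,
all covered by $\C^2$.
\item
The Oka manifolds of \cite{GKW} have arbitrary countable fundamental groups,
but that construction does not provide Stein manifolds.
\item
The closest relative of $X_G$ is the escaping set of a H\'enon map of degree
$d$. By Hubbard and Oberste-Vorth \cite{HO} it has fundamental group $\Z[1/d]$
and is covered by the product of a half-plane with $\C$. It carries a
non-constant positive pluriharmonic function and therefore is not Oka.
\item
Our manifolds are direct limits, as in the work of Forn\ae ss \cite{Fo} and
Wold \cite{W}. The embeddings in section~\ref{other} are compact pieces of
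Runge tubes (cf.\ \cite{FW}). Localization by mapping telescopes is a classical
device of homotopy theory. The difficulty is that automorphisms of the
approximating manifolds do not act on the limit. We deal with it by an
approximation by conjugation in the spirit of Anosov and Katok \cite{AK}: a
single vector field survives in the limit, and enough of its conjugates can be
made to survive with it.
\end{enumerate}

\section{Preparations}

A subset of a Stein manifold $Z$ is called {\em convex} if it is compact and
$\O(Z)$-convex. Such a set has a basis of convex neighbourhoods. By the
Oka--Weil theorem, functions and vector fields which are holomorphic near it
can be approximated on it by global ones. For these and other standard facts
we refer to \cite{F}.

Let $\G(Z)$ be the group generated by the time-one maps of the complete vector
fields on $Z$. We use the Anders\'en--Lempert theorem in the following basic
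form (\cite{AL}, \cite{V}, \cite[Chapter~4]{F}).

\begin{proposition}\label{AL}
Let $Z$ be a Stein manifold with the density property, $K\subset Z$ a compact
set and $\eta$ a vector field on $Z$ whose flow $\psi^t(x)$ is defined for
$x\in K$, $0\le t\le1$. Then, on some neighbourhood of $K$, the map $\psi^1$
is a uniform limit of elements of $\G(Z)$.
\end{proposition}

\begin{lemma}\label{convex}
Let $Z,Z'$ be Stein manifolds, let $K\subset Z$ and $P\subset Z'$ be convex,
and let $k$ be a holomorphic map from a neighbourhood of $P$ to $Z$. Then
$P\cap k^{-1}(K)$ is convex.
\end{lemma}

\begin{proof}
Its hull is contained in $P$. Let $x\in P$ with $k(x)\notin K$, and choose
$f\in\O(Z)$ with $|f(k(x))|>\max_K|f|$. A sufficiently good approximation of
$f\circ k$ on $P$ by an element of $\O(Z')$ shows that $x$ is not in the hull.
\end{proof}

A {\em cylinder} is a product $Z=B\times\C$ with $B$ a connected Stein
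manifold. We denote the last coordinate by $w$ and put
\[
\p=\frac{\p}{\p w},\qquad \V(Z)=\{\phi^*\p:\phi\in\G(Z)\}.
\]
All elements of $\V(Z)$ are complete.

The next lemma is due to Varolin \cite{V} if $B$ is a Lie group; for the
general case compare \cite{UW}. We include the short proof.

\begin{lemma}\label{dp}
Assume that $\dim B\ge1$ and that finitely many complete vector fields $D_i$
span every tangent space of $B$. Then $Z=B\times\C$ has the density property.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the closed Lie algebra generated by the complete vector
fields on $Z$. Let $D$ be one of the $D_i$, $f\in\O(B)$ and $m\ge0$. The
fields $f\p$, $wf\p$ and $w^mD$ are complete, and
\[
[f\p,w^{m+1}D]-[wf\p,w^mD]=fw^mD .
\]
By Taylor expansion in $w$ we obtain $hD\in\mathfrak g$ for all $h\in\O(Z)$.
Next,
\[
[hD,f\p]=h(Df)\p-f(\p h)D,
\]
so $h(Df)\p\in\mathfrak g$. If $f$ runs through the components of an embedding
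of $B$ in some $\C^N$, the functions $D_if$ have no common zero. By Cartan's
theorem~B they generate the unit ideal, and the $D_i$ together with $\p$
generate the $\O(Z)$-module of all vector fields. Hence $\mathfrak g$ contains
every vector field.
\end{proof}

\begin{lemma}\label{diff}
Let $Z$ be a cylinder with the density property. Then the fields $c(V-\p)$
with $c>0$ and $V\in\V(Z)$ are dense in the space of all vector fields on $Z$.
\end{lemma}

\begin{proof}
Let $\xi$ be a vector field and $K$ a compact set. Using
$T_{(b,w)}Z=T_bB\oplus\C$ we define $\eta(b,w)=\int_0^w\xi(b,s)\,ds$. Then
$[\p,\eta]=\xi$. For the local flow $\psi^t$ of $\eta$ this gives
\[
(\psi^{-t})^*\p=\p+t\xi+o(t)\qquad(t\to0),
\]
uniformly on $K$. Fix a small $t>0$ and approximate $\psi^{-t}$ near $K$ by
$\phi\in\G(Z)$, using proposition~\ref{AL}. By the Cauchy estimates
$\phi^*\p$ approximates $(\psi^{-t})^*\p$ on $K$. Hence
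$t^{-1}(\phi^*\p-\p)$ approximates $\xi$.
\end{proof}

\begin{lemma}\label{transfer}
Let $Z$ be a cylinder, $V\in\V(Z)$ and $H\subset Z$ compact. Then there is a
compact set $L\supset H$ with the following property.

Let $K\subset Z$ be a convex set containing $L$ in its interior. Let $Z'$ be a
cylinder of the same dimension with the density property, and let $j$ be an
injective holomorphic map from a neighbourhood of $K$ to $Z'$ such that
$j^*\p=\p$ and $j(K)$ is convex. Then $j_*V$ is a uniform limit on $j(H)$ of
elements of $\V(Z')$.
\end{lemma}

\begin{proof}
Write $V=\phi^*\p$ and $\phi=\psi_k^1\circ\dots\circ\psi_1^1$, where
$\psi_i^t$ is the flow of a complete field $\eta_i$. Fix a compact
neighbourhood $H^+$ of $H$ and put
\[
L=\{\psi_i^t\circ\psi_{i-1}^1\circ\dots\circ\psi_1^1(x):
x\in H^+,\ 0\le t\le1,\ 1\le i\le k\}.
\]
Since $j(K)$ is convex, each $j_*\eta_i$ can be approximated on $j(K)$ by a
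vector field $\eta_i'$ on $Z'$. The trajectories which make up $j(L)$ lie in
the interior of $j(K)$. Therefore, if the approximations are close, the
composition of the time-one maps of the $\eta_i'$ is defined on $j(H^+)$ and
is close to $j\phi j^{-1}$ there.

Applying proposition~\ref{AL} to each factor, we see that $j\phi j^{-1}$ is a
uniform limit on $j(H^+)$ of automorphisms $\phi'\in\G(Z')$. By the Cauchy
estimates the fields $\phi'^*\p$ converge on $j(H)$ to
\[
(j\phi j^{-1})^*\p=j_*\phi^*j^*\p=j_*V .\qedhere
\]
\end{proof}

\section{Direct limits of cylinders}

\begin{definition}
Let $f:Z\to Z'$ be a continuous map between cylinders of the same dimension,
and let $K\subset Z$ be convex. A {\em model of $f$ near $K$} is an injective
holomorphic map $j$ from an open neighbourhood $U$ of $K$ to $Z'$ such that
\begin{enumerate}
\item $j^*\p=\p$,
\item $j(K)$ is convex,
\item $j$ is homotopic to $f|_U$.
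\end{enumerate}
The map $f$ is {\em admissible} if it has a model near every convex set.
\end{definition}

\begin{proposition}\label{tower}
Let $Z_1,Z_2,\dots$ be cylinders of the same dimension. Assume that each has
the density property and the homotopy type of a finite CW complex. Let
$f_n:Z_n\to Z_{n+1}$ be admissible maps.

Then there are convex sets $K_n\subset Z_n$ with interiors $\Omega_n$, and
models $j_n$ of $f_n$ near $K_n$ with $j_n(K_n)\subset\Omega_{n+1}$, such that
the direct limit $X$ of the $\Omega_n$ has the following properties:
\begin{enumerate}
\item $X$ is Stein.
\item $X$ is homotopy equivalent to the mapping telescope of the $f_n$.
\item Every vector field on $X$ is a limit of differences of two complete
vector fields. In particular $X$ has the density property.
\end{enumerate}
In the construction $K_n$ may be required to contain a given compact set
depending on the previous choices, and $j_n$ may be any model near $K_n$.
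\end{proposition}

\begin{proof}
For each $n$ we fix a Hermitian metric on $Z_n$ and a dense sequence
$(\xi_{n,l})_{l\ge1}$ of vector fields on $Z_n$. We also fix a homotopy
$h^n_t:Z_n\to Z_n$ such that $h_0^n$ is the identity and $h_1^n$ has
relatively compact image. It exists because $Z_n$ is homotopy equivalent to a
finite complex.

We will identify $K_m$, together with a small neighbourhood, with its images
under $j_m,j_{m+1},\dots$. On subsets of $K_m$ which were chosen at stage $m$,
vector fields are measured in the metric of $Z_m$.

At the beginning of stage $n$ the sets $K_1,\dots,K_{n-1}$ have been chosen
and are convex in $Z_n$. We are also given a finite family $\F_n$ in $\V(Z_n)$
which contains $\p$. We start with $K_0=\emptyset$ and $\F_1=\{\p\}$. Stage
$n$ has four steps.

\smallskip
{\em Step 1.} Let $m<n$ and $l\le n$. Since $K_m$ is convex in $Z_n$, the
Oka--Weil theorem and lemma~\ref{diff} provide $c>0$ and $V\in\V(Z_n)$ with
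\begin{equation}\label{request}
|\xi_{m,l}-c(V-\p)|<1/n\quad\text{on }K_m .
\end{equation}
We add these finitely many fields $V$ to $\F_n$.

\smallskip
{\em Step 2.} The members of $\F_n$ are complete. Hence there is a compact set
$H_n\subset Z_n$ whose interior contains, for every $V\in\F_n$, the
trajectories of $V$ and of $iV$ which start in $K_{n-1}$, for real times
$|t|\le n$. Choose $\delta_n>0$ so small that the following holds whenever
$V\in\F_n$ and $W$ is a vector field near $H_n$ with $|W-V|\le\delta_n$ on
$H_n$:
\begin{itemize}
\item[(a)] The trajectories of $W$ and $iW$ starting in $K_{n-1}$ exist for
$|t|\le n$.
\item[(b)] If $V$ was added in step 1, then \eqref{request} remains true with
$W$ in place of $V$.
\end{itemize}
Here (a) follows from the continuous dependence of flows on the vector field.

\smallskip
{\em Step 3.} Choose a convex set $K_n\subset Z_n$ whose interior $\Omega_n$
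contains $H_n$, the sets $L$ given by lemma~\ref{transfer} for $H_n$ and the
members of $\F_n$, the closure of $h_1^n(Z_n)$, and $h_t^n(K_{n-1})$ for
$0\le t\le1$. Let $j_n$ be a model of $f_n$ near $K_n$. By
lemma~\ref{convex}, with $P=j_n(K_n)$ and $k=j_n^{-1}$, all of
$K_1,\dots,K_n$ are convex in $Z_{n+1}$.

\smallskip
{\em Step 4.} By lemma~\ref{transfer}, each $V\in\F_n$ has a ``successor''
$V'\in\V(Z_{n+1})$ with
\begin{equation}\label{succ}
|V'-V|\le2^{-(n-m+1)}\delta_m\quad\text{on }H_m\qquad(1\le m\le n).
\end{equation}
As the successor of $\p$ we take $\p$. The successors form the family
$\F_{n+1}$. This completes the induction.

\smallskip
The limit $X$ is a complex manifold exhausted by the compact sets
$H_1\subset K_1\subset H_2\subset\dots$, and $\p$ is a vector field on $X$.

(i) A function holomorphic near $K_n$ can be approximated on $K_n$ by elements
of $\O(Z_{n+1})$, hence by functions holomorphic near $K_{n+1}$. Repeating
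this with summable errors, we approximate it by elements of $\O(X)$. Therefore
$\O(X)$ separates points and provides local coordinates. If $x\notin K_m$,
choose $n>m$ with $x\in K_n$. Some element of $\O(Z_n)$ is larger in modulus
at $x$ than on $K_m$, and so is some element of $\O(X)$. Thus every $K_m$ is
$\O(X)$-convex, and $X$ is Stein.

(ii) Let $\iota_n:\Omega_n\to Z_n$ be the inclusion and put
$b_n=h_1^{n+1}\circ f_n:Z_n\to\Omega_{n+1}$. Then $\iota_{n+1}b_n$ is
homotopic to $f_n$. As a map into $\Omega_{n+1}$, the composition $b_n\iota_n$
is homotopic to $h_1^{n+1}j_n$, and by step 3 the latter is homotopic to
$j_n$. Hence the telescope of
\[
\Omega_1\to Z_1\to\Omega_2\to Z_2\to\cdots
\]
is homotopy equivalent both to the telescope of the $f_n$ and to the telescope
of the inclusions $\Omega_n\subset\Omega_{n+1}$. The second one has the
homotopy type of $X$.

(iii) Let $V_n\in\F_n$, and let $V_{n+1},V_{n+2},\dots$ be its iterated
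successors. By \eqref{succ} they converge to a vector field $W$ on $X$ with
$|W-V_m|\le\delta_m$ on $H_m$ for all $m\ge n$. By (a), both $W$ and $iW$ are
complete in real time. Their flows commute, so $W$ is complete. In particular
$\p$ is complete on $X$.

Now let $\xi$ be a vector field on $X$ and fix $m$. Since $K_m$ is convex in
$Z_m$, we can approximate $\xi$ on $K_m$ by some $\xi_{m,l}$. By (b), for
every $n>\max(m,l)$ there are $c>0$ and a complete field $W$ on $X$ with
$|\xi_{m,l}-(cW-c\p)|<1/n$ on $K_m$. This proves (iii).
\end{proof}

\section{The case of abelian groups}

\begin{lemma}\label{cover}
Let $Z=Z'=(\C^*)^r\times\C$, let $p\ge1$ be an integer, and define
\[
J_M(z,w)=(z_1^p,z_2,\dots,z_r,w+Mz_1)\qquad(M\ge0).
\]
Each $J_M:Z\to Z'$ is a covering map. If $K\subset Z$ is convex and $M$ is
sufficiently large, then $J_M$ restricts to a model of $J_0$ near $K$.
\end{lemma}

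\begin{proof}
The map $J_M$ is the composition of $J_0$ with an automorphism. It is
homotopic to $J_0$ and satisfies $J_M^*\p=\p$. Choose $R$ such that $K$ is
contained in
\[
U=\{(z,w):R^{-1}<|z_i|<R\ \ \forall i,\ \ |w|<R\}.
\]
For $M>0$ define $g(\zeta,w)=(w/M)^p\zeta_1^{-1}-1$ on $Z'$. The set
\[
P=\{R^{-p}\le|\zeta_1|\le R^p,\ \ R^{-1}\le|\zeta_i|\le R\ \ (i\ge2),\ \
|g|\le\tfrac12\}
\]
is a compact analytic polyhedron, hence convex. On $\{|g|<1\}$ we use the
principal branch of the root to define
\[
u=\frac wM(1+g)^{-1/p},\qquad k(\zeta,w)=(u,\zeta_2,\dots,\zeta_r,w-Mu).
\]
Then $u^p=\zeta_1$, and therefore $J_M\circ k$ is the identity.

For $(z,w)\in U$ put $s=w/(Mz_1)$. We have $|s|<R^2/M$ and
$g(J_M(z,w))=(1+s)^p-1$. For large $M$ it follows that $J_M(U)\subset P$ and
that $(1+g)^{1/p}=1+s$ at the point $J_M(z,w)$. Hence $u(J_M(z,w))=z_1$, and
$k\circ J_M$ is the identity on $U$. Thus $J_M$ is injective on $U$, and
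$J_M(K)=P\cap k^{-1}(K)$ is convex by lemma~\ref{convex}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
We may assume $\Z^r\subset G\subset\Q^r\subset\C^r$. Adding one generator at a
time, we write $G$ as the union of subgroups
$\Z^r=G_1\subset G_2\subset\cdots$ such that $G_{n+1}/G_n$ is cyclic of finite
order $p_n\ge1$. Put $Z_n=(\C^r/G_n)\times\C$ and let $f_n:Z_n\to Z_{n+1}$ be
the natural projection.

There is a basis $e_1,\dots,e_r$ of $G_n$ such that $e_1/p_n,e_2,\dots,e_r$ is
a basis of $G_{n+1}$. In the corresponding coordinates $f_n$ is the map $J_0$
of lemma~\ref{cover}. The $Z_n$ have the density property by lemma~\ref{dp}.
So we may apply proposition~\ref{tower}, choosing each $j_n$ as the
restriction of a covering map $F_n:Z_n\to Z_{n+1}$. We obtain a Stein manifold
$X_G$ with the density property, and $\pi_1(X_G)=\varinjlim G_n=G$.

To determine the universal covering, let $q_1:\C^{r+1}\to Z_1$ be the
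projection and put $q_{n+1}=F_n\circ q_n$. These are covering maps, and $q_n$
is known before $K_n$ is chosen. We may therefore require that $\Omega_n$
contain the image under $q_n$ of the ball of radius $n$. Then the open sets
$q_n^{-1}(\Omega_n)$ increase to $\C^{r+1}$, and the $q_n$ define a
holomorphic map $q:\C^{r+1}\to X_G$.

Let $B\subset\Omega_m$ be a coordinate ball. Then
$q^{-1}(B)=\bigcup_{n\ge m}q_n^{-1}(B)$. Each component of $q_n^{-1}(B)$ is
mapped biholomorphically onto $B$, and so it is also a component of
$q_{n+1}^{-1}(B)$. Thus $B$ is evenly covered and $q$ is a covering map.

Finally, $H_r(X_G,\Z)$ is the direct limit of copies of $\Z$ under
multiplication by the $p_n$. If $G$ is not finitely generated, then $p_n>1$
infinitely often, and this group is a non-cyclic subgroup of $\Q$. It is
therefore not free. On the other hand, a Stein manifold of dimension at most
$r$ has the homotopy type of a CW complex of dimension at most $r$, so its
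$r$-th homology group is free.
\end{proof}

\section{Absence of shears}

We need the following theorem of Nishino \cite{N}, in the form given by
Yamaguchi \cite{Y}.

\begin{proposition}\label{nishino}
Let $f$ be a non-constant entire function on $\C^2$. Assume that, for a set of
values $c$ of positive logarithmic capacity, $f^{-1}(c)$ has an irreducible
component biholomorphic to a compact Riemann surface minus finitely many
points. Then, after a holomorphic automorphism of $\C^2$, we have
$f=F\circ Q$, where $Q$ is a polynomial and $F$ is an entire function of one
variable.
\end{proposition}

\begin{proof}[Proof of theorem~\ref{noshear}]
We first show that $Vf=0$ implies that $f\in\O(X_G)$ is constant. Suppose not,
and lift $V$ and $f$ to $\C^2$. Then $V$ is complete and $f$ is invariant
under the group $G$ of deck transformations.

For all but countably many $c$, the curve $f^{-1}(c)$ is smooth and $V$
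vanishes identically on none of its components. Each component is then an open
Riemann surface with a non-zero complete vector field, so it is biholomorphic
to $\C$ or to $\C^*$. By proposition~\ref{nishino} we may assume $f=F\circ Q$.
We may also assume that the generic fibre of $Q$ is irreducible, since every
non-constant polynomial is a polynomial in one with this property.

Let $\gamma\in G$. From $f\circ\gamma=f$ we get $d(Q\circ\gamma)\wedge dQ=0$.
Hence $Q\circ\gamma$ is constant on the generic fibres of $Q$, that is,
$Q\circ\gamma=A_\gamma\circ Q$ for a function $A_\gamma$ which is holomorphic
outside a finite set. As $Q$ is open and surjective, $A_\gamma$ is locally
bounded, hence entire. It has the inverse $A_{\gamma^{-1}}$ and so is affine.

The $A_\gamma$ form an abelian group $\Gamma$ of affine maps which preserve
the non-constant function $F$. Such a group either consists of translations or
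has a fixed point. In the first case it is discrete, and in the second case it
is finite. Thus $\Gamma$ is finitely generated.

The kernel $G_0$ of $G\to\Gamma$ acts freely and properly discontinuously on a
generic fibre $C$ of $Q$. The Riemann surface $C/G_0$ is covered by $\C$, so
its fundamental group is finitely generated, and so is its quotient $G_0$.
Therefore $G$ is finitely generated, hence cyclic. This is a contradiction.

Now let $V(Vh)=0$. By what we have shown, $Vh$ is a constant $c$, and if $c=0$
then $h$ is constant. If $c\ne0$, the flow of $V$ identifies $X_G$ with
$\{h=0\}\times\C$. A non-constant holomorphic function on the Stein curve
$\{h=0\}$ then yields a non-constant $f$ with $Vf=0$, which is impossible.
\end{proof}

\section{Results for other homotopy types}\label{other}

\begin{proposition}\label{telescope}
Let $S_1,S_2,\dots$ be connected Stein manifolds of dimension at most $d$.
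Assume that each $S_n$ has the homotopy type of a finite CW complex, and that
its tangent bundle is stably trivial and spanned by finitely many complete
vector fields.

Then the telescope of any sequence of continuous maps $g_n:S_n\to S_{n+1}$ is
homotopy equivalent to a Stein manifold of dimension $3d+2$ with the density
property.
\end{proposition}

\begin{proof}
Put $k_n=3d+1-\dim S_n\ge2d+1$, $B_n=S_n\times\C^{k_n}$ and
$Z_n=B_n\times\C$. These cylinders have the density property by
lemma~\ref{dp}. By proposition~\ref{tower} it suffices to show that
$f_n(s,v,w)=(g_n(s),0,w)$ is admissible.

The manifold $S_{n+1}$ is elliptic, so by Gromov's Oka principle \cite{G} we
may assume that $g_n$ is holomorphic. Together with a closed embedding of
$S_n$ in $\C^{k_{n+1}}$, it defines a closed embedding $e:S_n\to B_{n+1}$. The
normal bundle of $e$ is stably trivial of rank $k_n\ge 2d+1$. It is therefore
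topologically trivial, and by Grauert's theorem it is holomorphically trivial.
By the theorem of Docquier and Grauert there is a biholomorphic map $\tau$
from a neighbourhood of $S_n\times\{0\}$ in $B_n$ onto a neighbourhood $N$ of
$e(S_n)$ with $\tau(s,0)=e(s)$.

Let $K\subset Z_n$ be convex. Choose a convex set $S\subset S_n$ and $R>0$
such that $K$ lies in the interior $U$ of
$S\times\{\|v\|\le R\}\times\{|w|\le R\}$. As $e(S_n)$ is a closed
submanifold, $e(S)$ is convex in $B_{n+1}$. So it has a convex neighbourhood
$P_0\subset N$. For small $\varepsilon>0$ the map
\[
j(s,v,w)=(\tau(s,\varepsilon v),w)
\]
is defined and injective on $U$, with values in $P=P_0\times\{|w|\le R\}$.
Clearly $j^*\p=\p$, and letting $\varepsilon$ tend to $0$ shows that $j$ is
homotopic to $f_n|_U$.

Define $k:N\times\C\to Z_n$ by $k(\tau(s,v),w)=(s,v/\varepsilon,w)$. Then
$j(K)=P\cap k^{-1}(K)$, and this set is convex by lemma~\ref{convex}.
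\end{proof}

\begin{proof}[Proof of theorem~\ref{EM}]
Every manifold has the homotopy type of a countable finite-dimensional CW
complex. Conversely, assume that $K(G,n)$ has the homotopy type of such a
complex, of dimension $d$.

Let $n=1$. Then $G$ is countable and torsion-free, so it is an increasing
union of finitely generated torsion-free nilpotent groups $G_m$. By Malcev's
theorem \cite{Ra}, $G_m$ is a cocompact lattice in a simply connected real
nilpotent Lie group. The dimension of this Lie group is the cohomological
dimension of $G_m$, which is at most $d$. Let $N_m$ be its complexification
and put $S_m=G_m\backslash N_m$.

The manifold $S_m$ is a $K(G_m,1)$, hence homotopy equivalent to a compact
nilmanifold. The left-invariant vector fields descend to complete fields which
trivialize its tangent bundle. A central series of $G_m$ with infinite cyclic
quotients exhibits $S_m$ as an iterated principal $\C^*$-bundle over a point,
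so $S_m$ is Stein. Since $K(G,1)$ is the telescope of the spaces $K(G_m,1)$,
proposition~\ref{telescope} applies.

Let $n\ge2$ and $G\ne0$. By \cite[Theorem~1.1 and Corollary~1.2]{GKW}, our
assumption implies that $n$ is odd and $G\simeq\Q^k$ for some finite $k$. The
quadric $Q^n=\{z_0^2+\dots+z_n^2=1\}$ is homogeneous under $SO_{n+1}(\C)$, has
stably trivial tangent bundle and is homotopy equivalent to the sphere $S^n$.
By Serre's theorem on the homotopy groups of odd-dimensional spheres,
$K(\Q^k,n)$ is the telescope of the self-maps $g_m$ of $(Q^n)^k$ which have
degree $m$ on each factor. Again proposition~\ref{telescope} applies.
\end{proof}

This answers Ritter's question for the same homotopy types.

\begin{corollary}
Let $S$ be a Stein manifold which is a $K(G,n)$ with $G$ locally nilpotent.
Then $S$ admits a proper holomorphic embedding into a Stein manifold with the
density property which is a homotopy equivalence.
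\end{corollary}

\begin{proof}
Let $X$ be given by theorem~\ref{EM}. Since $X$ is Oka, there is a holomorphic
homotopy equivalence $S\to X$. Together with a closed embedding $S\to\C^N$, it
gives the required map into $X\times\C^N$. This product has the density
property by \cite{V}.
\end{proof}

\begin{corollary}
Every countable locally finite subgroup $G$ of $SL_N(\C)$, for instance
$\Q/\Z$, is the fundamental group of a Stein manifold with the density
property.
\end{corollary}

\begin{proof}
Write $G$ as an increasing union of finite groups $G_m$, and apply
proposition~\ref{telescope} to the affine manifolds $G_m\backslash SL_N(\C)$
and the natural projections between them.
\end{proof}

\section{Some open questions}

\begin{itemize}
\item
Apply proposition~\ref{tower} with $Z_n=\C^*\times\C$ and null-homotopic
admissible maps. The result is a contractible Stein surface with the density
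property. Is it always biholomorphic to $\C^2$? If not, one obtains a
two-dimensional counterexample to the question of T\'oth and Varolin \cite{TV}.
\item
Does theorem~\ref{main} extend, with the same dimension $r+1$, to torsion-free
nilpotent groups of Hirsch length $r$?
\item
Is there a simply connected Stein manifold with the density property on which
no non-zero complete vector field has a non-constant holomorphic first
integral?
\end{itemize}

\end{document}
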